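\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\rmP}{\mathrm P}
\newcommand{\rmE}{\mathrm E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zev}{\mathbb Z^2_{\mathrm{even}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
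\newcommand{\scrH}{\mathscr H}
\newcommand{\scrZ}{\mathscr Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Var}{\operatorname{Var}}

\title[A short construction of Critical 2D KPZ]
{A short construction of the Critical 2D KPZ Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Critical 2D KPZ Process was recently constructed as the common limit of
two centred fields: the log partition functions of critical two-dimensional
Gaussian directed polymers, and the logarithm of the mollified Stochastic Heat
Flow. We give a short proof of this theorem, and obtain a polynomial rate of
convergence in place of a logarithmic one. The main step is that the
\emph{area} spanned by two polymer profiles in the same disorder contracts in
mean on each geometric time block. This needs only elementary second moment
bounds. Apart from textbook facts, the inputs are the convergence of partition
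functions to the Stochastic Heat Flow and Chen's Gaussian convexity theorem.
\end{abstract}

\maketitle

\subsection*{AI statement}
The proof and the text below were produced by an AI system. They have not been
refereed, and the authors of \cite{KPZ2D} had no part in them.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86} for a growing interface,
\[
 \partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\dot W ,
\]
is driven by a space-time white noise $\dot W$. It is formally solved by
$h=\log u$, where $\partial_t u=\frac12\Delta u+\beta u\dot W$. In two space
dimensions neither equation has a classical meaning. One therefore regularises
them and lets $\beta$ vanish logarithmically. On this scale there is a critical
coupling \cite{CSZ17}. Below it, $h$ has Gaussian fluctuations; see
\cite{CSZ20} and the references there. In a window around it, $u$ converges to
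a random measure, the Critical 2D Stochastic Heat Flow (SHF) \cite{CSZ23}.

The behaviour of $h$ in this window was determined by Berger, Caravenna, Clark,
Dunlap, Gu, Liu, Nakajima, Sun, Tsai, Xie and Zygouras \cite{KPZ2D}. They
proved that centred log partition functions of Gaussian polymers converge to a
random distribution, the \emph{Critical 2D KPZ Process}, and that this limit is
a renormalised logarithm of the SHF. The difficulty is to show that the disorder
in a short time interval next to the observation time has little effect,
uniformly in the lattice spacing.

We give a simpler proof of their theorem, based on two ideas. The first is to
remove that disorder in stages, doubling the interval each time. A stage at
scale $\eps$ can afford to lose any power of $\log(1/\eps)$, provided it gains a
power of $\eps$. Crude moment bounds then suffice.

The second idea supplies the gain. We must show that two polymer profiles
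evolving in the same disorder become almost proportional. Normalising them
would introduce random denominators, so we follow the area of the parallelogram
that they span. Every plane of signed measures contains a nonzero vector of
total mass zero. A long time block contracts such a vector in mean square, and
expands any other vector by at most a constant. So the expected area decays
geometrically.

\subsection{Directed polymers and the Critical 2D Stochastic Heat Flow}

We use the setting of \cite{KPZ2D}. Let $S$ be the simple random walk on $\Z^2$,
with law $\rmP_z$ and expectation $\rmE_z$ when $S_0=z$. Put
$q_n(z)=\rmP_0(S_n=z)$, and regard $q_n$ also as the matrix
$q_n(y,z)=q_n(z-y)$. Let $\omega(j,z)$, $j\ge1$, $z\in\Z^2$, be independent
standard Gaussian variables under $\bbP$. The point-to-point partition function
is
\[
 Z_n(y,z)=\rmE_y\Big[\e^{\sum_{j=1}^n(\beta\omega(j,S_j)-\beta^2/2)}\,
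 \one_{\{S_n=z\}}\Big].
\]
Fix $\vartheta\in\R$ and a sequence $\vartheta_N\to\vartheta$. We take
$\beta=\beta_N$ in the critical window
\begin{equation}\label{eq:window}
 \sigma^2:=\e^{\beta^2}-1=\frac1{R_N}\Big(1+\frac{\vartheta_N}{\log N}\Big),
 \qquad R_n:=\sum_{j=1}^nq_{2j}(0)=\frac1\pi\log n+O(1).
\end{equation}

Let $\Zev=\{z\in\Z^2:z_1+z_2\text{ even}\}$. For $x\in\R^2$, let $x_N$ be a
point of $\Zev$ nearest to $\sqrt{N/2}\,x$, with a fixed rule for ties. Each
cell $\{x:x_N=z\}$ has area $4/N$. Write $[s]=2\lceil s/2\rceil$ and
$g_s^{(x)}(y)=g_s(y-x)=(2\pi s)^{-1}\e^{-|y-x|^2/(2s)}$.

Our first input is the following result.\footnote{As in \cite{KPZ2D}, space is
dilated by $\sqrt2$ relative to \cite{CSZ23} and the measure is multiplied by a
constant, so that its mean is the standard heat kernel. The product
$Z_{n-1}q_1$ is the partition function of \cite{CSZ23}, which has no disorder at
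the final time $n$.}

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{CSZ23}}]\label{thm:SHF}
For $s>0$ let $n_N(s)=2\lfloor Ns/2\rfloor$ and
\[
 \Lambda^{(N)}_s(\dd y,\dd y')
 =\tfrac N4\,\big(Z_{n_N(s)-1}\,q_1\big)(y_N,y'_N)\,\dd y\,\dd y' .
\]
Jointly for finitely many $s$, the measures $\Lambda_s^{(N)}$ converge in
distribution, in the vague topology on $\R^2\times\R^2$, to the SHF
$\scrZ_s=\scrZ^\vartheta_{0,s}$. Its mean is
$\bbE[\scrZ_s(\dd y,\dd y')]=g_s(y'-y)\,\dd y\,\dd y'$.
\end{theoremA}

We write $\scrZ_s(\phi,\psi)=\iint\phi(y)\psi(y')\scrZ_s(\dd y,\dd y')$.

\subsection{Main result: the Critical 2D KPZ Process}

For $h_0\in L^\infty(\R^2)\cap C(\R^2)$ and $0<\delta<t$, define
\begin{align*}
 \cZ^{(N)}_t(\e^{h_0},x)
 &=\int_{\R^2}\e^{h_0(y)}\,\tfrac N4\,Z_{[Nt]}(y_N,x_N)\,\dd y,\\
 \cH^{(N)}_t(h_0,x)
 &=\log\cZ^{(N)}_t(\e^{h_0},x)-\bbE\log\cZ^{(N)}_t(\one,0),\\
 \scrH^{(\delta)}_t(h_0,x)
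 &=\log\scrZ_{t-\delta}\big(\e^{h_0},g_\delta^{(x)}\big)
   -\bbE\log\scrZ_{t-\delta}\big(\one,g_\delta^{(0)}\big).
\end{align*}
The centring constants do not depend on $h_0$. For $a>0$ let
\[
 \|v\|_{H^{-a}}^2=(2\pi)^{-2}\int_{\R^2}(1+|\kappa|^2)^{-a}
 |\widehat v(\kappa)|^2\,\dd\kappa .
\]
The space $H^{-a}_\loc=H^{-a}_\loc(\R^2)$ carries the seminorms
$\|\chi v\|_{H^{-a}}$, $\chi\in C_c^\infty(\R^2)$. For a random distribution $Y$
put $\|Y\|_{p,a}=\bbE[\|Y\|_{H^{-a}}^p]^{1/p}$.

\begin{theorem}[Critical 2D KPZ Process]\label{thm:main}
There are random distributions
$\scrH_t(h_0,\cdot)\in\bigcap_{a>0}H^{-a}_\loc$, indexed by $t\ge0$ and
$h_0\in L^\infty(\R^2)\cap C(\R^2)$, with $\scrH_0(h_0,\cdot)=h_0$. They are
measurable functions of the SHF and have the following properties.
\begin{enumerate}
\item For $t>0$, $a>0$, $p\in[1,\infty)$ and $\chi\in C_c^\infty(\R^2)$, there
are $\gamma=\gamma(a,p)>0$ and $C<\infty$ such that
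\begin{equation}\label{eq:rate}
 \big\|\chi\big(\scrH^{(\delta)}_t(h_0,\cdot)-\scrH_t(h_0,\cdot)\big)
 \big\|_{p,a}\le C\delta^\gamma,\qquad 0<\delta<t .
\end{equation}
In particular, $\scrH^{(\delta)}_t(h_0,\cdot)\to\scrH_t(h_0,\cdot)$ in
probability in $H^{-a}_\loc$ as $\delta\downarrow0$, jointly at finitely many
$t>0$ and $h_0$. The convergence holds in $L^p(\bbP)$ against every test
function $\varphi\in C_c^\infty(\R^2)$.
\item For every $a>0$, $\cH^{(N)}_t(h_0,\cdot)\to\scrH_t(h_0,\cdot)$ in
distribution in $H^{-a}_\loc$ as $N\to\infty$, jointly at finitely many $t>0$
and $h_0$.
\end{enumerate}
\end{theorem}

Without \eqref{eq:rate}, this is the main theorem of \cite{KPZ2D}
(Theorem~1.2 there). The rate proved there, in $L^2$ against a test function, is
$|\log\delta|^{-1/40}$. We do not revisit the further results of \cite{KPZ2D} on
local structure and non-Gaussianity.

\subsection{Relation to earlier work}

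No result of \cite{KPZ2D} is used below, but we keep part of its plan: switch
off the disorder near the observation time, pass to the SHF at fixed
regularisation, and split the error at an intermediate time. The localisation
of log partition functions goes back to the subcritical case \cite{CSZ20}.

The proofs differ in how the error is estimated. Sections~3--7 and
Appendices~A--B of \cite{KPZ2D} use a lattice version of the block expansion of
Gu and Tsai \cite{GT26}, fourth moment bounds, sharp second moment asymptotics,
a sharp comparison of positive and negative moments, a covariance inequality
for logarithms, tail bounds for ratios, and a separate tightness argument. None
of these is needed here. We do borrow from \cite{GT26} the geometric time blocks
and the observation that a block damps a perturbation of mass zero.

Negative moments come from Chen's theorem \cite{Chen}, in the way found by Liu
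and Xie \cite{LX26}. This is our only use of the Gaussian law of the disorder.
The renewal description of second moments is that of \cite{CSZ19}.

The estimate closest to our Proposition~\ref{prop:det} is due to Cosco,
Nakajima and Zeitouni \cite[Proposition~3.3 and Section~4]{CNZ26}. To study the
maximum of the critical polymer, they compare ratios of partition functions by
bounding the same kind of $2\times2$ determinant and dividing with the help of
negative moments. They use path swapping and high moments. Their polynomial
bound carries a factor $\exp(C(\log\log N)^2)$, whereas we need a bound that is
uniform in $N$.

Measuring loss of memory by areas, that is, by the second exterior power, is
classical for products of random matrices \cite{BL85} and in filtering
\cite{AZ97}. Our contribution is to find norms in which this works for the
critical polymer using second moments alone, and to combine it with the
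doubling scheme.

\subsubsection*{Notational conventions}
Throughout, $N$ is large. Constants $C$ may depend on $(\vartheta_N)$, $t$,
$\|h_0\|_\infty$, $a$, $p$ and $\chi$, but not on $N$, lattice times or lattice
sites. A constant that depends on nothing is called \emph{absolute}. Sums such
as $\sum_{r<n}$ start at $r=0$.

\section{Strategy of the proof and organisation of the paper}

\subsection{Notation}

Fix $t>0$ and $h_0$, and put $M=[Nt]$. For $z\in\Zev$ let $f_N(z)$ be the
average of $\e^{h_0}$ over the cell $\{x:x_N=z\}$. Set $f_N=1$ on the other
sites. Thus $|\log f_N|\le\|h_0\|_\infty$.

We run time backwards from $M$. For $0\le j<M$ let
\[
 \xi(j,z)=\e^{\beta\omega(M-j,z)-\beta^2/2}-1 .
\]
These variables are i.i.d., with mean $0$ and variance $\sigma^2$. Extend them
to all $j\ge0$ by independent copies, and let
$\cF_n=\sigma(\xi(j,\cdot):j<n)$. Define the random matrices
\begin{equation}\label{eq:T}
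 T_{m,n}(y,z)=\rmE_y\Big[\prod_{j=m}^{n-1}\big(1+\xi(j,S_{j-m})\big)\,
 \one_{\{S_{n-m}=z\}}\Big],\qquad 0\le m\le n .
\end{equation}
Then $T_{l,m}T_{m,n}=T_{l,n}$. The matrix $T_{m,n}$ is independent of $\cF_m$
and has the law of $T_{0,n-m}$.

A \emph{profile} is a finitely supported function $\mu:\Z^2\to\R$, viewed as a
row vector. We write $\mu(f)=\sum_z\mu(z)f(z)$ and call $\mu(\one)$ the
\emph{mass} of $\mu$. For $0\le m\le n\le M$ let
\[
 W_{m,n}(z,f)=(q_mT_{m,n}f)(z),\qquad W_{m,n}(z)=W_{m,n}(z,\one).
\]
This is a partition function started at $z$, with no disorder during its first
$m$ steps. Reversing the walk gives
\begin{equation}\label{eq:reverse}
 W_{m,M}(z,f)=\sum_{y}f(y)\,(Z_{M-m}\,q_m)(y,z).
\end{equation}
Finally, set
\[
 H_m(x)=\log W_{m,M}(x_N,f_N)-\bbE\log W_{m,M}(0),\qquad 0\le m\le M .
\]
By \eqref{eq:reverse}, $H_0=\cH^{(N)}_t(h_0,\cdot)$.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}

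The fields $H_m$ interpolate between the two approximations in the theorem. For
$0<\delta<t$ put $m_N(\delta)=M-n_N(t-\delta)+1$, so that
$m_N(\delta)/N\to\delta$.

\begin{proposition}[Fixed regularisation]\label{prop:fixed}
The field $\scrH^{(\delta)}_t(h_0,\cdot)$ is well defined and belongs to
$L^2_\loc(\R^2)$ almost surely. As $N\to\infty$, $H_{m_N(\delta)}$ converges to
it in distribution in $L^2_\loc(\R^2)$, jointly for finitely many triples
$(t,h_0,\delta)$.
\end{proposition}

\begin{proposition}[Changing the regularisation]\label{prop:smooth}
For $a>0$, $p\in[1,\infty)$ and $\chi\in C_c^\infty(\R^2)$, there are
$\gamma=\gamma(a,p)>0$ and $C$ such that
\[
 \|\chi(H_m-H_{m'})\|_{p,a}\le C\Big(\frac{m'+1}N\Big)^\gamma
 \qquad\text{for all }0\le m\le m'\le M .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\delta'<\delta<t$. Apply Proposition~\ref{prop:smooth} with
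$m=m_N(\delta')$ and $m'=m_N(\delta)$. Proposition~\ref{prop:fixed} and the
portmanteau theorem give
\begin{equation}\label{eq:cauchy}
 \big\|\chi\big(\scrH^{(\delta)}_t(h_0,\cdot)
 -\scrH^{(\delta')}_t(h_0,\cdot)\big)\big\|_{p,a}\le C\delta^\gamma .
\end{equation}
This bound is summable along $\delta=2^{-j}$. Use it for $a=1,\frac12,\frac13,\dots$
and for cutoffs $\chi$ equal to $1$ on balls that exhaust $\R^2$. It follows
that, almost surely, $\scrH_t^{(2^{-j})}(h_0,\cdot)$ converges in every
$H^{-a}_\loc$. Call the limit $\scrH_t(h_0,\cdot)$. It is a measurable function
of the SHF, and Fatou's lemma turns \eqref{eq:cauchy} into \eqref{eq:rate}. If
$\chi=1$ on the support of $\varphi$, then
$|v(\varphi)|\le\|\chi v\|_{H^{-1}}\|\varphi\|_{H^1}$. This completes part~(1).

Proposition~\ref{prop:smooth} with $m=0$ gives
\[
 \limsup_{N\to\infty}
 \big\|\chi\big(\cH^{(N)}_t(h_0,\cdot)-H_{m_N(\delta)}\big)\big\|_{p,a}
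 \le C\delta^\gamma .
\]
Consider $k$ pairs $(t,h_0)$. By Proposition~\ref{prop:fixed}, the $k$ fields
$H_{m_N(\delta)}$ converge jointly in distribution as $N\to\infty$. By part~(1),
their limits converge as $\delta\downarrow0$. The approximation theorem
\cite[Theorem~3.2]{Bil99}, in the separable metrisable space
$(H^{-a}_\loc)^k$, now gives part~(2).
\end{proof}

\subsection{Strategy of the proof of Proposition~\ref{prop:smooth}}

By telescoping, it will be enough to treat one doubling. So consider
\begin{equation}\label{eq:doubling}
 0\le m\le m'\le\min\{2m+1,M\},\qquad \eps=\frac{m+1}N,\qquad
 L=1+\log^+\frac1\eps ,
\end{equation}
and put
\[
 D(z,f)=\log W_{m,M}(z,f)-\log W_{m',M}(z,f).
\]
The next result says that $D$ is close to a field with a short range of
dependence. The same field works for both terminal conditions.

\begin{proposition}[Local approximation]\label{prop:local}
There are $\eps_*>0$ and $C$ with the following property. Under
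\eqref{eq:doubling} with $\eps\le\eps_*$, there are identically distributed
variables $\widetilde D(z)$, $z\in\Zev$, such that $\widetilde D(z)$ depends
only on the $\xi(j,y)$ with $|y-z|\le\eps^{1/8}\sqrt N$, and
\[
 \|D(z,f)-\widetilde D(z)\|_{L^2(\bbP)}\le C\eps^{1/50}
 \qquad\text{for }f=f_N\text{ and for }f=\one .
\]
\end{proposition}

Such a field becomes small after centring and spatial averaging. To construct
it, we replace the horizon $M$ by a time $n\approx\sqrt\eps N$. The cost of this
replacement is governed by a determinant.

\begin{proposition}[Loss of memory]\label{prop:det}
There are an integer $\rho\ge16$ and constants $c_0>0$ and $C$ with the
following property. Assume \eqref{eq:doubling}, and let $k\ge0$ be an integer
such that $n:=2(m+1)\rho^k\le\min\{c_0N,M/2\}$. Then for every $z$ and every
bounded deterministic $f$,
\[
 \bbE\big|W_{m,M}(z,f)\,W_{m',n}(z)-W_{m',M}(z,f)\,W_{m,n}(z)\big|
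 \le C\|f\|_\infty\,\rho^{-k/5}.
\]
\end{proposition}

\subsection{Organisation of the rest of the article}

Section~\ref{sec:moments} contains two crude moment bounds.
Section~\ref{sec:convergence} proves Proposition~\ref{prop:fixed}, and deduces
Propositions~\ref{prop:local} and~\ref{prop:smooth} from
Proposition~\ref{prop:det}. Section~\ref{sec:area} proves
Proposition~\ref{prop:det}, using only Subsection~\ref{sec:second}.

\section{Moment estimates}\label{sec:moments}

\subsection{Second moments}\label{sec:second}

We use the standard random walk bounds
\begin{equation}\label{eq:rw}
 q_r(y)\le\frac C{r+1},\qquad
 |q_r(y)-q_r(y')|\le\frac{C|y-y'|}{(r+1)^{3/2}}
 \quad\text{if }y-y'\in\Zev ,
\end{equation}
with $C$ absolute. Both follow from Fourier inversion; see
\cite[Chapter~2]{LL10}. Put $u(r)=\|q_r\|_{\ell^2}^2=q_{2r}(0)$. By
\eqref{eq:window},
\begin{equation}\label{eq:sigma}
 \sigma^{-2}=\tfrac1\pi\log N+O(1).
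\end{equation}

Let $\mu$ be a deterministic profile and $j\ge n$. Expanding the product in
\eqref{eq:T} gives
\begin{equation}\label{eq:chaos}
\begin{split}
 (\mu T_{0,n}q_{j-n})(y)={}&(\mu q_j)(y)\\
 &+\sum_{k\ge1}\ \sum_{\substack{0\le r_1<\dots<r_k<n\\ z_1,\dots,z_k}}
 (\mu q_{r_1})(z_1)\prod_{i=1}^k\xi(r_i,z_i)\,q_{r_{i+1}-r_i}(z_{i+1}-z_i),
\end{split}
\end{equation}
where $(r_{k+1},z_{k+1})=(j,y)$. Distinct monomials in $\xi$ are orthogonal in
$L^2(\bbP)$.

\begin{lemma}\label{lem:second}
For $n\le M$, a deterministic profile $\mu$ and a bounded deterministic $f$,
\[
 \bbE\big[(\mu T_{0,n}f)^2\big]\le\|f\|_\infty^2
 \Big(\|\mu q_n\|_{\ell^1}^2+C\sum_{r<n}\|\mu q_r\|_{\ell^2}^2\Big).
\]
\end{lemma}

\begin{proof}
Sum \eqref{eq:chaos}, with $j=n$, against $f$. The mean is $(\mu q_n)(f)$. In the
other terms, $|(q_{n-r_k}f)(z_k)|\le\|f\|_\infty$. By orthogonality, the variance
is at most $V\|f\|_\infty^2\sum_{r<n}\|\mu q_r\|_{\ell^2}^2$, where
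\[
 V=\sigma^2\sum_{l\ge0}\ \sum_{\substack{j_1,\dots,j_l\ge1\\ j_1+\dots+j_l\le M}}
 \ \prod_{i=1}^l\sigma^2u(j_i).
\]
For $1\le\lambda\le N$ let $U_\lambda=\sum_{j\ge1}\e^{-\lambda j/N}u(j)$.
Splitting this sum at $N/\lambda$ gives
$U_\lambda\le\frac1\pi\log(N/\lambda)+C$, with $C$ absolute. By
\eqref{eq:sigma} we can fix $\lambda$, independent of $N$, so that
$\sigma^{-2}-U_\lambda\ge1$. Then
\[
 V\le\e^{\lambda M/N}\sigma^2\sum_{l\ge0}(\sigma^2U_\lambda)^l
 =\frac{\e^{\lambda M/N}}{\sigma^{-2}-U_\lambda}\le C.\qedhere
\]
\end{proof}

\subsection{Gaussian convexity and negative moments}

Our second input is a general fact about Gaussian vectors.

\begin{theoremA}[{\cite[Theorem~1]{Chen}}]\label{thm:Chen}
Let $G$ be a standard Gaussian vector in $\R^d$. Let $F:\R^d\to\R$ be convex,
with $\bbE[\e^{\lambda F(G)}]<\infty$ for all $\lambda>0$. Then
$\Phi(\lambda)=\lambda^{-1}\log\bbE[\e^{\lambda F(G)}]$, with
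$\Phi(0)=\bbE[F(G)]$, is finite and convex on $\R$.
\end{theoremA}

\begin{lemma}\label{lem:negative}
Let $0\le m\le n\le M$ and $L=1+\log^+(N/(m+1))$. For $f=f_N$ or $f=\one$, the
variable $W=W_{m,n}(z,f)$ satisfies
\[
 \bbE[W]\le C,\qquad \bbE[W^{-2}]\le CL^3,\qquad
 \bbE\big[|\log W|^p\big]\le C_pL^3\quad(p\ge1).
\]
\end{lemma}

\begin{proof}
Since $|\log f_N|\le\|h_0\|_\infty$, we may take $f=\one$. Then $\bbE[W]=1$.
Lemma~\ref{lem:second}, with $\mu=q_m(z,\cdot)$, gives
$\bbE[W^2]\le1+C\sum_{r=m}^{M-1}u(r)\le CL$.

The variable $W$ is a finite sum of exponentials of affine functions of
finitely many Gaussians. So $\log W$ is a convex Lipschitz function of them, and
Theorem~\ref{thm:Chen} applies. It gives
$0=\Phi(1)\le\frac14\Phi(-2)+\frac34\Phi(2)$, that is,
$\bbE[W^{-2}]\le\bbE[W^2]^3$. Finally, $|\log W|^p\le C_p(W+W^{-2})$.
\end{proof}

\section{Proofs of the convergence estimates}\label{sec:convergence}

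\subsection{Fixed regularisation: proof of Proposition~\ref{prop:fixed}}

By Theorem~\ref{thm:SHF} and Skorokhod's representation theorem, we may assume
that $\Lambda^{(N)}_{t-\delta}\to\scrZ_{t-\delta}$ vaguely almost surely, for
each of the finitely many triples. Fix one triple and a point $x$, and let
$m=m_N(\delta)$. By \eqref{eq:reverse},
\[
 X_N:=W_{m,M}(x_N,f_N)=\iint\e^{h_0(y)}\,g^N(y')\,
 \Lambda^{(N)}_{t-\delta}(\dd y,\dd y'),
 \qquad g^N(y')=\tfrac N4\,q_{m-1}(x_N-y'_N).
\]
In particular, $H_m$ is a function of $\Lambda^{(N)}_{t-\delta}$.

The local limit theorem and Scheff\'e's lemma give $g^N\to g_\delta^{(x)}$ in
$L^1(\R^2)$. Since $\bbE[\Lambda^{(N)}_{t-\delta}(\R^2,\dd y')]=\dd y'$,
replacing $g^N$ by $g_\delta^{(x)}$ changes $X_N$ by $o(1)$ in $L^1(\bbP)$.

Next multiply the integrand by a continuous cutoff with compact support and
values in $[0,1]$, equal to $1$ when $|y|,|y'|\le R$. The mean measures are a
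rescaled random walk kernel and a heat kernel. So, by Chebyshev's inequality,
the error in $L^1(\bbP)$ tends to $0$ as $R\to\infty$, uniformly in $N$ and also
for $\scrZ_{t-\delta}$. The truncated integrand is continuous with compact
support. Hence
\[
 X_N\to X:=\scrZ_{t-\delta}\big(\e^{h_0},g_\delta^{(x)}\big)
 \qquad\text{in probability.}
\]

By Lemma~\ref{lem:negative}, $\bbE[X_N+X_N^{-2}]\le C_\delta$ uniformly in $N$
and $x$. By Fatou's lemma the same holds for $X$, so $0<X<\infty$ almost surely.
Therefore $\log X_N\to\log X$ in probability. These variables are bounded in
$L^4(\bbP)$, uniformly in $N$ and $x$, so the convergence holds in $L^2(\bbP)$.
The case $h_0=0$, $x=0$ shows that the centring constants converge. Dominated
convergence in $x$ now gives, for every ball $B$,
\[
 \bbE\int_B\big|H_m(x)-\scrH^{(\delta)}_t(h_0,x)\big|^2\,\dd x\longrightarrow0 .
\]
This holds for all the triples on one probability space, which proves the
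proposition.\qed

\subsection{Local approximation: proof of Proposition~\ref{prop:local}}

For $A,B>0$ and $v=\log A-\log B$, we have
$|A-B|/\sqrt{AB}=2\sinh(|v|/2)\ge v^4/C$. Take square roots and apply the
Cauchy--Schwarz inequality. For positive random variables $A$ and $B$, this
gives
\begin{equation}\label{eq:log}
 \bbE\big[(\log A-\log B)^2\big]
 \le C\,\bbE\big[|A-B|\big]^{1/2}\,\bbE\big[(AB)^{-1/2}\big]^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 1: shortening the horizon.}
Take $\sqrt{\eps_*}=\min\{1/2,c_0,t/2\}$. Let $k\ge0$ be the largest integer
with $n:=2(m+1)\rho^k\le\sqrt\eps N$. It exists because $2\eps\le\sqrt\eps$, and
it satisfies $\rho^{-k}\le2\rho\sqrt\eps$. Put
\[
 A=W_{m,M}(z,f)\,W_{m',n}(z),\qquad B=W_{m',M}(z,f)\,W_{m,n}(z).
\]
Proposition~\ref{prop:det} gives $\bbE|A-B|\le C\eps^{1/10}$. H\"older's
inequality for the four factors and Lemma~\ref{lem:negative} give
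$\bbE[(AB)^{-1/2}]\le CL^3$. By \eqref{eq:log},
\begin{equation}\label{eq:step1}
 \bbE\Big[\big(D(z,f)-\log W_{m,n}(z)+\log W_{m',n}(z)\big)^2\Big]
 \le C\eps^{1/20}L^{3/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: localising in space.}
Let $R=\eps^{1/8}\sqrt N$. For $l\in\{m,m'\}$, let $\widetilde W_l(z)$ be the
conditional expectation of $W_{l,n}(z)$ given the $\xi(j,y)$ with $|y-z|\le R$.
Paths that stay within distance $R$ of $z$ contribute equally to $W_{l,n}(z)$
and to $\widetilde W_l(z)$. In both, the mean contribution of the other paths is
their probability. By Doob's inequality,
\[
 \bbE\big|W_{l,n}(z)-\widetilde W_l(z)\big|
 \le2\,\rmP_0\Big(\max_{j\le n}|S_j|>R\Big)\le\frac{2n}{R^2}\le2\eps^{1/4}.
\]
Jensen's inequality gives
$\bbE[\widetilde W_l(z)^{-2}]\le\bbE[W_{l,n}(z)^{-2}]\le CL^3$. By
\eqref{eq:log},
\begin{equation}\label{eq:step2}
 \bbE\Big[\big(\log W_{l,n}(z)-\log\widetilde W_l(z)\big)^2\Big]
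 \le C\eps^{1/8}L^{3/4}.
\end{equation}
Define $\widetilde D(z)=\log\widetilde W_m(z)-\log\widetilde W_{m'}(z)$. Its law
does not depend on $z$. The result follows from \eqref{eq:step1} and
\eqref{eq:step2}, since $\eps^{1/40}L^{3/4}\le C\eps^{1/50}$.\qed

\subsection{Summing over scales: proof of Proposition~\ref{prop:smooth}}

We may assume $p\ge2$. First suppose that $m,m'$ satisfy \eqref{eq:doubling},
and put
\[
 Y(x)=H_m(x)-H_{m'}(x)=D(x_N,f_N)-\bbE[D(0,\one)].
\]
We claim that
\begin{equation}\label{eq:onestep}
 \|\chi Y\|_{p,a}\le C\eps^\gamma\qquad\text{for some }\gamma=\gamma(a,p)>0 .
\end{equation}
Lemma~\ref{lem:negative} and Jensen's inequality give
\begin{equation}\label{eq:crude}
 \bbE\big[\|\chi Y\|_{H^{-a}}^{\,b}\big]
 \le\bbE\big[\|\chi Y\|_{L^2(\R^2)}^{\,b}\big]\le C_bL^3,\qquad b\ge2 .
\end{equation}
This proves \eqref{eq:onestep} when $\eps>\eps_*$, so assume $\eps\le\eps_*$.

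Let $\widetilde Y(x)=\widetilde D(x_N)-\bbE[\widetilde D(0)]$. By
Proposition~\ref{prop:local}, used for both terminal conditions,
$\|Y(x)-\widetilde Y(x)\|_{L^2(\bbP)}\le C\eps^{1/50}$. Together with
Lemma~\ref{lem:negative}, this also gives $\Var(\widetilde Y(x))\le CL^3$.

The field $\widetilde Y$ is centred. Since $|x_N-\sqrt{N/2}\,x|\le1$ and
$\eps^{1/8}\sqrt N\ge1$, the variables $\widetilde Y(x)$ and $\widetilde Y(x')$
are independent when $|x-x'|>6\eps^{1/8}$. Hence, uniformly in $\kappa\in\R^2$,
\[
 \bbE\big[|\widehat{\chi Y}(\kappa)|^2\big]
 \le C\eps^{1/25}\|\chi\|_{L^1}^2+C\eps^{1/4}L^3\|\chi\|_{L^2}^2
 \le C\eps^{1/25}.
\]
Use this for $|\kappa|\le\eps^{-1/100}$. For the other frequencies, use
Plancherel's identity and \eqref{eq:crude}. We obtain
\[
 \bbE\big[\|\chi Y\|_{H^{-a}}^2\big]\le C\eps^{1/50}+C\eps^{a/50}L^3 .
\]
Now apply $\bbE[X^p]\le\bbE[X^2]^{1/2}\,\bbE[X^{2p-2}]^{1/2}$ to
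$X=\|\chi Y\|_{H^{-a}}$, and bound the last factor by \eqref{eq:crude}. This
proves \eqref{eq:onestep}.

For general $0\le m\le m'\le M$, let $m_j=\min\{2^j(m+1)-1,\,m'\}$. Each pair
$(m_j,m_{j+1})$ satisfies \eqref{eq:doubling}. Therefore
\[
 \|\chi(H_m-H_{m'})\|_{p,a}
 \le C\sum_{j\ge0:\ m_j<m'}\Big(\frac{2^j(m+1)}N\Big)^\gamma
 \le C\Big(\frac{m'+1}N\Big)^\gamma .
\]
This proves the proposition.\qed

\section{Geometric blocks and contraction of areas}\label{sec:area}

\subsection{The norms}

In this section $\tau$ and $\tau'$ are positive even integers. For a profile
$\mu$, define
\[
 w_\tau(z)=\cosh\frac{z_1}{\sqrt\tau}\,\cosh\frac{z_2}{\sqrt\tau},\qquad
 \cE_\tau(\mu)=\sum_z\mu(z)^2w_\tau(z),\qquad
 \|\mu\|_{(\tau)}^2=\sum_{r<\tau}\cE_\tau(\mu q_r).
\]
The norm $\|\cdot\|_{(\tau)}$ comes from an inner product. It is the local
$H^{-1}$-type energy that appears in second moments, with a weight that
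penalises distances beyond $\sqrt\tau$.

Note that $w_\tau\ge1$ and that $w_\tau$ decreases in $\tau$. If a profile $\phi$
is even in each coordinate, the addition formula for $\cosh$ gives
\begin{equation}\label{eq:eigen}
 \sum_y\phi(y-z)\,w_\tau(y)=\phi(w_\tau)\,w_\tau(z).
\end{equation}
In particular,
$q_rw_\tau=\cosh(\tau^{-1/2})^r\,w_\tau\le\e^{r/(2\tau)}w_\tau$. With
\eqref{eq:rw}, this yields
\begin{equation}\label{eq:Eq}
 \cE_\tau(q_r)\le u(r)+\|q_r\|_\infty\big(\e^{r/(2\tau)}-1\big)
 \le u(r)+\frac C\tau,\qquad 0\le r\le3\tau ,
\end{equation}
with $C$ absolute.

\subsection{Evolution across one block}

We first consider the evolution without disorder.

\begin{lemma}\label{lem:free}
Let $\tau'\ge16\tau$, and let $\mu$ be a profile supported on $\Zev$. Then
$\sum_{r<\tau}\cE_{\tau'}(\mu q_r)\le\|\mu\|_{(\tau)}^2$. For
$\tau\le r\le2\tau'$,
\[
 \|\mu q_r\|_{\ell^1}\le C\|\mu\|_{(\tau)},\qquad
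 \cE_{\tau'}(\mu q_r)\le\frac Cr\,\|\mu\|_{(\tau)}^2 .
\]
If $\mu(\one)=0$, the last bound improves to
$C\sqrt\tau\,r^{-3/2}\|\mu\|_{(\tau)}^2$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
The first claim holds because $w_{\tau'}\le w_\tau$. For the others, choose
$0\le r_0<\tau/2$ such that $\nu=\mu q_{r_0}$ satisfies
$\cE_\tau(\nu)\le2\|\mu\|_{(\tau)}^2/\tau$. We have
$w_{16\tau}(z)^2/w_\tau(z)\le4\e^{-(|z_1|+|z_2|)/(2\sqrt\tau)}$. So the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:l1}
 \sum_z|\nu(z)|\Big(1+\frac{|z|}{\sqrt\tau}\Big)w_{16\tau}(z)
 \le C\sqrt{\tau\,\cE_\tau(\nu)}\le C\|\mu\|_{(\tau)} .
\end{equation}
Write $\mu q_r=\nu q_s$ with $s=r-r_0\in[r/2,2\tau']$. Since
$q_sw_{\tau'}\le\e\,w_{\tau'}\le\e\,w_{16\tau}$,
\begin{equation}\label{eq:l1w}
 \sum_y|(\mu q_r)(y)|\,w_{\tau'}(y)\le C\|\mu\|_{(\tau)} .
\end{equation}
This proves the $\ell^1$ bound. It also gives
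$\cE_{\tau'}(\mu q_r)\le C\|\mu\|_{(\tau)}\|\mu q_r\|_\infty$.

By \eqref{eq:rw} and \eqref{eq:l1}, $\|\mu q_r\|_\infty\le Cr^{-1}\|\mu\|_{(\tau)}$.
Suppose now that $\mu(\one)=0$. Then $\nu$ has mass zero. It is supported on one
parity class, and this class contains a point $z_0$ with $|z_0|\le1$. By
\eqref{eq:rw} and \eqref{eq:l1} again,
\[
 |(\mu q_r)(y)|=\Big|\sum_z\nu(z)\big(q_s(y-z)-q_s(y-z_0)\big)\Big|
 \le\frac C{r^{3/2}}\sum_z|\nu(z)|(1+|z|)
 \le\frac{C\sqrt\tau}{r^{3/2}}\,\|\mu\|_{(\tau)} .\qedhere
\]
\end{proof}

The disorder enters through the probability that a terminating renewal process
lasts long enough.

\begin{lemma}\label{lem:noise}
There is $c_1\in(0,1)$ such that, for $0\le n\le\tau\le c_1N$ and every
deterministic profile $\mu$,
\[
 \bbE\big[\|\mu T_{0,n}\|_{(\tau)}^2\big]
 \le\sum_{r<2\tau}\pi_r\,\cE_\tau(\mu q_r).
\]
Here $0\le\pi_r\le1$ for all $r$, and for $r<n$,
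\[
 \pi_r\le\frac{C\tau}{(n-r)\log(N/\tau)},\qquad C\text{ absolute.}
\]
\end{lemma}

\begin{proof}
We have
$\|\mu T_{0,n}\|_{(\tau)}^2=\sum_{j=n}^{n+\tau-1}\cE_\tau(\mu T_{0,n}q_{j-n})$.
Put $K(l)=\sigma^2\cE_\tau(q_l)$ for $1\le l\le2\tau$. Square \eqref{eq:chaos},
multiply by $w_\tau(y)$ and take expectations. Then sum over
$y,z_k,\dots,z_2$ in this order, using \eqref{eq:eigen} with $\phi=q_l^2$. The
result is
\[
 \bbE\big[\|\mu T_{0,n}\|_{(\tau)}^2\big]
 =\sum_{j=n}^{n+\tau-1}\cE_\tau(\mu q_j)+\sum_{r<n}\pi_r\,\cE_\tau(\mu q_r),
\]
where, for $r<n$,
\begin{equation}\label{eq:pi}
 \pi_r=\sum_{k\ge1}\ \sum_{r=r_1<\dots<r_k<n\le r_{k+1}<n+\tau}\
 \prod_{i=1}^kK(r_{i+1}-r_i).
\end{equation}
Set $\pi_r=1$ for $r\ge n$.

Let $\bar K=\sum_{l=1}^{2\tau}K(l)$. By \eqref{eq:Eq},
$\bar K\le\sigma^2(R_{2\tau}+C)$ and $\sum_llK(l)\le C\sigma^2\tau$, with $C$
absolute. By \eqref{eq:sigma}, if $c_1$ is small enough,
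\[
 1-\bar K\ge\sigma^2\big(\sigma^{-2}-R_{2\tau}-C\big)
 \ge\tfrac14\sigma^2\log(N/\tau)>0 .
\]
Consider the renewal process which, at each step, advances by $l$ with
probability $K(l)$ and stops with probability $1-\bar K$. Its total displacement
$\Theta$ has mean
\[
 \rmE[\Theta]=\frac{\sum_llK(l)}{1-\bar K}\le\frac{C\tau}{\log(N/\tau)} .
\]
Start the process at $r$. The terms of \eqref{eq:pi} are the probabilities of
distinct trajectories up to the first entrance into $[n,\infty)$. These events
are disjoint, so $\pi_r\le\rmP(\Theta\ge n-r)$. Markov's inequality finishes the
proof.
\end{proof}

\begin{lemma}[One block]\label{lem:block}
There is an absolute constant $C_*$ with the following property. Let $\rho\ge16$
be an integer and $\tau'=\rho\tau\le\min\{c_1,\e^{-\rho}\}N$. For every
deterministic profile $\mu$ supported on $\Zev$,
\[
 \bbE\big[\|\mu T_{\tau,\tau'}\|_{(\tau')}^2\big]\le
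 \begin{cases}
  C_*\,\|\mu\|_{(\tau)}^2&\text{in all cases},\\[2pt]
  C_*\,\rho^{-1/2}\,\|\mu\|_{(\tau)}^2&\text{if }\mu(\one)=0 .
 \end{cases}
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:noise} with $\tau'$ in place of $\tau$ and with
$n=\tau'-\tau$. All constants below are absolute.

For $r<\tau'/4$ we have $n-r\ge\tau'/2$, so
$\pi_r\le C/\log(N/\tau')\le C/\rho$. By Lemma~\ref{lem:free}, these $r$
contribute at most
\[
 \frac C\rho\Big(1+\sum_{\tau\le r<\tau'}\frac1r\Big)\|\mu\|_{(\tau)}^2
 \le\frac{C\log\rho}\rho\,\|\mu\|_{(\tau)}^2
 \le C\rho^{-1/2}\,\|\mu\|_{(\tau)}^2 .
\]
For $\tau'/4\le r<2\tau'$ we use $\pi_r\le1$. There are at most $2\tau'$ such
terms. By Lemma~\ref{lem:free}, each is at most $C\|\mu\|_{(\tau)}^2/\tau'$, and
this bound gains a factor $\rho^{-1/2}$ if $\mu(\one)=0$.
\end{proof}

\subsection{Contraction of areas: proof of Proposition~\ref{prop:det}}

Fix an integer $\rho\ge16$ with $C_*\rho^{-1/4}\le\rho^{-1/5}$, and put
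$c_0=\min\{c_1,\e^{-\rho}\}$. By translation invariance we may take $z=0$. For
$0\le i\le k$ define
\[
 \tau_i=2(m+1)\rho^i,\qquad \mu_i=q_mT_{m,\tau_i}(0,\cdot),\qquad
 \nu_i=q_{m'}T_{m',\tau_i}(0,\cdot).
\]
Thus $\tau_k=n$. The profiles $\mu_i$ and $\nu_i$ are $\cF_{\tau_i}$-measurable,
are supported on $\Zev$, and have positive mass.

For two profiles, let
\[
 \Area_\tau(\mu,\nu)=\Big(\|\mu\|_{(\tau)}^2\|\nu\|_{(\tau)}^2
 -\langle\mu,\nu\rangle_{(\tau)}^2\Big)^{1/2}.
\]
This is at most $\|\mu\|_{(\tau)}\|\nu\|_{(\tau)}$, with equality for orthogonal
profiles. It is unchanged by a \emph{shear}, that is, by adding a multiple of
one argument to the other. Put $A_i=\Area_{\tau_i}(\mu_i,\nu_i)$.

\smallskip\noindent\emph{Step 1: the initial area.}
By Lemma~\ref{lem:noise} and \eqref{eq:Eq},
\[
 \bbE\big[\|\mu_0\|_{(\tau_0)}^2\big]
 \le\sum_{r<2\tau_0}\cE_{\tau_0}(q_{m+r})\le2\tau_0\cdot\frac C{m+1}\le C .
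\]
The same holds for $\nu_0$, because $m\le m'<\tau_0$. Hence $\bbE[A_0]\le C$.

\smallskip\noindent\emph{Step 2: contraction.}
Make two shears,
\[
 \eta_i=\nu_i-\frac{\nu_i(\one)}{\mu_i(\one)}\,\mu_i,\qquad
 \zeta_i=\mu_i-\alpha_i\eta_i ,
\]
where $\alpha_i$ makes $\zeta_i$ orthogonal to $\eta_i$ for
$\langle\cdot,\cdot\rangle_{(\tau_i)}$. Take $\alpha_i=0$ if $\eta_i=0$. Both new
profiles are $\cF_{\tau_i}$-measurable and supported on $\Zev$, and
\begin{equation}\label{eq:basis}
 \eta_i(\one)=0,\qquad A_i=\|\zeta_i\|_{(\tau_i)}\|\eta_i\|_{(\tau_i)} .
\end{equation}
For $i<k$, let $T=T_{\tau_i,\tau_{i+1}}$. By linearity, the same two shears take
$(\mu_{i+1},\nu_{i+1})=(\mu_iT,\nu_iT)$ to $(\zeta_iT,\eta_iT)$. Therefore
\[
 A_{i+1}\le\|\zeta_iT\|_{(\tau_{i+1})}\,\|\eta_iT\|_{(\tau_{i+1})} .
\]
The matrix $T$ is independent of $\cF_{\tau_i}$. The conditional
Cauchy--Schwarz inequality, Lemma~\ref{lem:block} and \eqref{eq:basis} give
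\[
 \bbE[A_{i+1}\mid\cF_{\tau_i}]
 \le C_*\rho^{-1/4}\,\|\zeta_i\|_{(\tau_i)}\|\eta_i\|_{(\tau_i)}
 \le\rho^{-1/5}A_i .
\]
With Step~1, we conclude that
\begin{equation}\label{eq:areadecay}
 \bbE[A_k]\le C\rho^{-k/5}.
\end{equation}

\smallskip\noindent\emph{Step 3: from the area to the determinant.}
Let $F=T_{n,M}f$, which is independent of $\cF_n$. The expression inside the
absolute value in Proposition~\ref{prop:det} is
\[
 \mu_k(F)\,\nu_k(\one)-\nu_k(F)\,\mu_k(\one).
\]
It is also unchanged by shears, so it equals $-\zeta_k(\one)\,\eta_k(F)$.

Use Lemma~\ref{lem:free} with $\tau=n$ and $\tau'=16M$, and recall that
$\|\cdot\|_{\ell^2}^2\le\cE_{\tau'}(\cdot)$. First,
\[
 |\zeta_k(\one)|\le\|\zeta_kq_n\|_{\ell^1}\le C\|\zeta_k\|_{(n)} .
\]
Next, since $M-n\ge n$ and $\eta_k(\one)=0$,
\[
 \|\eta_kq_{M-n}\|_{\ell^1}^2+\sum_{r<M-n}\|\eta_kq_r\|_{\ell^2}^2
 \le C\Big(1+\sum_{r\ge n}\frac{\sqrt n}{r^{3/2}}\Big)\|\eta_k\|_{(n)}^2
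 \le C\|\eta_k\|_{(n)}^2 .
\]
Lemma~\ref{lem:second} then gives
$\bbE[\eta_k(F)^2\mid\cF_n]\le C\|f\|_\infty^2\|\eta_k\|_{(n)}^2$. By
\eqref{eq:basis},
\[
 \bbE\big[\,|\zeta_k(\one)\,\eta_k(F)|\bigm|\cF_n\big]\le C\|f\|_\infty A_k .
\]
Taking expectations and using \eqref{eq:areadecay} proves the proposition. This
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
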